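\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bbC}{\mathbb C}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\PQ}{\mathbb P_{\fQ}}
\newcommand{\HQ}{\widehat{\mathbb P}_{\fQ}}

\begin{document}

\title[Jordan decomposition and global kernel domination]{Noncommutative hereditary kernels: sharp Jordan decomposition and global kernel domination}
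\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We take up three problems of Ball, Marx and Vinnikov on free noncommutative kernels.
(i) We prove the Jordan decomposition with the optimal constant and no admissibility hypothesis. We characterize the decomposable kernels and the sets on which all kernels with completely bounded values decompose, and we decompose every locally completely bounded kernel on an open noncommutative set in finitely many variables.
(ii) We remove both decomposability hypotheses from the kernel-domination theorem and make it an equivalence.
(iii) We show that a global domination certificate can fail to exist, even for polynomial kernels with bounded positivity domain. We give a necessary and sufficient condition for its existence and find the largest set on which a certificate is always available. As an application we obtain a hereditary Positivstellensatz with optimal degree bounds for a class of unbounded constraints of arbitrary degree.
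\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Free function theory replaces a set of points by a set $\Omega$ of square matrices of all sizes, and asks functions to be compatible with the scalar matrices that intertwine these points \cite{KVV}. The same passage turns the positive kernels of Aronszajn, and the completely positive kernels of Barreto, Bhat, Liebscher and Skeide \cite{BBLS}, into \textbf{completely positive noncommutative kernels} (\textbf{cp nc kernels}). By \cite{BMV1} these are the kernels with a \textbf{Kolmogorov decomposition}
\begin{equation}\label{Kol}
K(Z,W)(P)=H(Z)\,\pi(P)\,H(W)^*.
\end{equation}
Here $H$ is an operator-valued nc function, $P$ is a matrix over a $C^*$-algebra $\cA$, and $\pi$ is a unital $*$-representation of $\cA$, applied entrywise. Keeping the compatibility with intertwiners and dropping positivity gives general \textbf{nc kernels}. Hereditary polynomials are the basic examples.

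Ball, Marx and Vinnikov \cite{BMV} posed four problems relating general nc kernels to cp ones. They solved their Problem B, on Arveson extension, in full. We treat the other three and keep their labels.

\smallskip\noindent
\textbf{Problem A.} (Jordan decomposition.) {\sl Decide when an nc kernel is \textbf{decomposable}, that is, a linear combination of cp nc kernels.}

\smallskip
The maps $K(Z,W)$ must be completely bounded (cb). By \cite[Corollary 3.7]{BMV} this suffices if $\Omega$ is finite and \emph{admissible}, meaning that the commutant of the direct sum of its points is selfadjoint. We prove the following.
\begin{itemize}
\item On any $\Omega$, a kernel is decomposable exactly when a scalar weight makes it completely contractive. The decomposition loses nothing in norm (Theorem \ref{T:Jordan}, Corollary \ref{C:Jordan}).
\item All kernels on $\Omega$ with cb values are decomposable if and only if $\Omega$ contains a countable set of uniqueness for nc functions (Theorem \ref{T:sets}). In particular this holds for every finite or countable $\Omega$.
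\item On an open nc set in finitely many variables, local complete boundedness suffices (Theorem \ref{T:open}).
\end{itemize}
For sets of $1\times1$ points, the weight criterion and the countable case are due to Bhattacharyya, Dritschel and Todd \cite{BDT}. Indecomposable classical kernels go back to Schwartz \cite{Sch}, and classical holomorphic kernels were decomposed by Alpay \cite{Al} and Constantinescu--Gheondea \cite{CG}. We dispense with selfadjointness by passing to a minimal factorization. This device comes from Smith's work on module maps \cite{Sm}; see also Na's representation of cb bimodule maps \cite{Na}, which is close to the case of finite $\Omega$.

For the next problems, $\fQ$ and $\fS$ are Hermitian nc kernels that send scalar matrices to matrices over $\cL(\cN)$ and $\cL(\cE)$ respectively, where $\cN,\cE$ are Hilbert spaces. Put
\[
\PQ=\{Z:\fQ(Z,Z)(I)\succ0\}.
\]
A \textbf{certificate} for $\fS$ on $\Omega$ is a pair of cp nc kernels on $\Omega$ such that
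\begin{equation}\label{cert}
\fS(Z,W)(P)=\Gamma_1(Z,W)\big(\fQ(Z,W)(P)\big)+\Gamma_2(Z,W)(P)\qquad(Z,W\in\Omega).
\end{equation}

\smallskip\noindent
\textbf{Problem C.} (Kernel domination.) {\sl Decide when $\fS$ has a certificate on a given $\Omega\subset\PQ$.}

\smallskip
In \cite[Theorem 5.1]{BMV} a certificate is found when $\fS(Z,Z)(I)\succeq0$ on the part of $\PQ$ lying in the full envelope of $\Omega$, and both kernels are decomposable on finite sets. Theorem \ref{T:dom} needs no decomposability and uses only the smaller similarity envelope, and its condition is also necessary. The proof rests on Arveson's extension theorem. That theorem was used in a similar way for linear pencils in \cite{HKM2}, and for a single pair of maps, without intertwining constraints, by Pascoe and Tully-Doyle \cite{PTD}.

\smallskip\noindent
\textbf{Problem C$'$.} (Global domination; \cite[Remark 6.5]{BMV}.) {\sl Suppose that $\fQ,\fS$ are defined on $\Xi$ and $\fS(Z,Z)(I)\succeq0$ on $\PQ$. Is there a certificate on all of $\Xi$?}

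\smallskip
This was left open in \cite{BMV}. The answer is no, even for scalar polynomial kernels in one variable with $\PQ$ bounded (Example \ref{E:no}). Theorem \ref{T:penalty} gives an exact criterion for any pair of kernels on any set. If $\Xi$ is closed under direct sums and quotients and $\PQ\ne\emptyset$, then a certificate always exists on the set of subquotients of points of $\PQ$, and in general on no larger set (Theorem \ref{T:hull}). For many polynomial $\fQ$ every matrix tuple is such a subquotient. This leads to a Positivstellensatz with optimal degree bounds that assumes no convexity, boundedness or strict positivity (Theorem \ref{T:PSS}).

Section \ref{S:pre} fixes notation. Sections \ref{S:A}, \ref{S:C} and \ref{S:global} deal with Problems A, C and C$'$. A closing remark compares Theorem \ref{T:PSS} with other Positivstellens\"atze.

\section{Preliminaries}\label{S:pre}

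\subsection{Noncommutative sets}
For a complex vector space $\cV$, let $\cV_\nc=\coprod_n\cV^{n\times n}$, and let $n_Z$ denote the size of $Z\in\cV_\nc$. We call $Z$ a \textbf{restriction} of $T$ if $T\alpha=\alpha Z$ for an injective scalar matrix $\alpha$. We call $Z$ a \textbf{quotient} of $T$ if $\alpha T=Z\alpha$ for a surjective one.

An \textbf{nc set} is a subset of $\cV_\nc$ closed under direct sums. It is \textbf{full} if it is closed under restrictions, and \textbf{co-full} if it is closed under quotients. For $\Omega\subset\cV_\nc$ we write $[\Omega]_\nc\subset[\Omega]_{\rm sim}\subset[\Omega]_{\rm full}$ for the smallest nc set, similarity-invariant nc set and full nc set containing $\Omega$. Points of $\bbC^d_\nc$ are $d$-tuples of matrices, with $\|Z\|=\max_j\|Z_j\|$. Openness and local boundedness are understood at each matrix size separately.

\subsection{Noncommutative functions and kernels}
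Let $\Omega\subset\cV_\nc$ be arbitrary and let $\cU,\cA,\cB$ be vector spaces. An \textbf{nc function} $f\colon\Omega\to\cU_\nc$ preserves size and satisfies $\alpha f(Z)=f(\widetilde Z)\alpha$ whenever $\alpha Z=\widetilde Z\alpha$. An \textbf{nc kernel from $\cA$ to $\cB$} is a family of linear maps $K(Z,W)\colon\cA^{n_Z\times n_W}\to\cB^{n_Z\times n_W}$ such that
\begin{equation}\label{inter}
\alpha K(Z,W)(P)\beta^*=K(\widetilde Z,\widetilde W)(\alpha P\beta^*)
\quad\text{if }\alpha Z=\widetilde Z\alpha,\ \beta W=\widetilde W\beta.
\end{equation}
If $\cA,\cB$ have involutions, $K$ is \textbf{Hermitian} when $K(Z,W)(P)^*=K(W,Z)(P^*)$. For finite $F,F'\subset\Omega$, let $K_{F,F'}$ be the block map
\[
[P_{ZW}]_{Z\in F,W\in F'}\mapsto[K(Z,W)(P_{ZW})]_{Z\in F,W\in F'}.
\]
When $\cA$ is a unital $C^*$-algebra and $\cB=\cL(\cY)$, the kernel is \textbf{cp} if every $K_{F,F}$ is completely positive. This is equivalent to \eqref{Kol} by \cite[Theorem 3.1]{BMV1}. The notation $X\succ0$ means positive and invertible.

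An intertwiner between direct sums is a block matrix of intertwiners. Hence nc functions and kernels extend uniquely to $[\Omega]_{\rm sim}$, blockwise on direct sums and by the intertwining rule under similarities (cf.\ \cite[Section 2]{BMV2}). The extension preserves the Hermitian property and the identities \eqref{Kol} and \eqref{cert}. We use it without further comment.

\subsection{Coordinates}
Given an nc kernel $K$ and matrix units $E_{jl}$, put
\[
K^{Z,W}_{ij,kl}(a)=\big(K(Z,W)(E_{jl}a)\big)_{ik}\qquad(a\in\cA).
\]
By \eqref{inter}, $Z\mapsto[K^{Z,W}_{ij,kl}]_{i,j}$ is an nc function with values in the space of linear maps $\cA\to\cB$. Likewise $W\mapsto[K^{Z,W}_{ij,kl}]_{k,l}$ is an nc function with values in the conjugate space. We call these functions the \textbf{slices} of $K$.

\begin{lemma}\label{L:basis}
There are nonzero scalar nc functions $(b_r)_{r\in\Lambda}$ on $\Omega$, only finitely many of which are nonzero at any given point, with the following properties. Every nc function is uniquely of the form $\sum_rb_r\otimes u_r$ with $u_r\in\cU$. Every nc kernel is uniquely of the form
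\begin{equation}\label{coord}
K(Z,W)(P)=\sum_{r,s}b_r(Z)\,\kappa_{rs}(P)\,b_s(W)^*
\end{equation}
with linear maps $\kappa_{rs}\colon\cA\to\cB$, applied entrywise. The $u_r$ and $\kappa_{rs}$ can be prescribed freely, and each $\kappa_{rs}$ is one of the maps $K^{Z,W}_{ij,kl}$.
\end{lemma}

\begin{proof}
Let $C$ be the vector space with generators $\varepsilon^Z_{ij}$, for $Z\in\Omega$ and $i,j\le n_Z$, subject to $\alpha\varepsilon^Z=\varepsilon^{\widetilde Z}\alpha$ whenever $\alpha Z=\widetilde Z\alpha$. An nc function is the same as a linear map $\varepsilon^Z_{ij}\mapsto f(Z)_{ij}$ on $C$. By considering slices, an nc kernel is the same as a sesquilinear map $(\varepsilon^Z_{ij},\varepsilon^W_{kl})\mapsto K^{Z,W}_{ij,kl}$. Choose a basis $(c_r)$ of $C$ from among the generators, and define $b_r$ by $\varepsilon^Z=\sum_rb_r(Z)\otimes c_r$.
\end{proof}

\subsection{Three standard results}
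Besides Stinespring's theorem we use the following.
\begin{itemize}
\item[(W)] A completely contractive map from a $C^*$-algebra, unital or not, into $\cL(\cY)$ has the form $V\Pi(\cdot)U^*$, with $\Pi$ a $*$-representation and $U,V$ contractions \cite[Theorems 8.2 and 8.4]{Pau}.
\item[(A)] A cp map from an operator system into $\cL(\cY)$ has a cp extension to the ambient unital $C^*$-algebra \cite[Theorem 7.5]{Pau}.
\item[(H)] A locally bounded operator-valued nc function on an open nc subset of $\bbC^d_\nc$ is holomorphic. If its domain is $\bbC^d_\nc$, its homogeneous expansion has the form $\sum_k\sum_{|v|=k}Z^v\otimes H_v$, where $v$ runs over words in $d$ letters \cite[Chapter 7]{KVV}.
\end{itemize}

\section{Problem A: Which kernels are decomposable}\label{S:A}

In this section $K$ is an nc kernel on $\Omega$ from a unital $C^*$-algebra $\cA$ to $\cL(\cY)$. For $A,B\subset\Omega$ put
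\[
\|K\|_{A,B}=\sup\{\|K_{F,F'}\|_\cb: F\subset A,\ F'\subset B\text{ finite}\}.
\]
For a weight $w\colon\Omega\to(0,\infty)$ let $K_w(Z,W)=K(Z,W)/(w(Z)w(W))$. This family need not satisfy \eqref{inter}, but $\|K_w\|_{A,B}$ is still defined.

\begin{theorem}\label{T:Jordan}
For any $\Omega$ and any weight $w$, the following are equivalent.
\begin{enumerate}
\item $\|K_w\|_{\Omega,\Omega}\le1$.
\item $K(Z,W)(P)=H(Z)\pi(P)G(W)^*$ for a unital $*$-representation $\pi$ and nc functions $H,G$ with $\|H(Z)\|,\|G(Z)\|\le w(Z)$.
\end{enumerate}
If $K$ is Hermitian, they are also equivalent to:
\begin{enumerate}
\item[(3)] $K=K_+-K_-$ for cp nc kernels with $(K_++K_-)(Z,Z)(I)\preceq w(Z)^2I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). Each block map of $K_w$ is an amplification of $\pi$ multiplied on both sides by block diagonal contractions.

(1)$\Rightarrow$(2). We first factor $K$ without regard to intertwiners. Let $\ell$ be the Hilbert space $\bigoplus_{Z\in\Omega}\bbC^{n_Z}$ and let $\mathcal K(\ell)$ be its algebra of compact operators. The block maps of $K_w$ extend by continuity to a complete contraction $\mathcal K(\ell)\otimes\cA\to\cL(\ell\otimes\cY)$. Write it as $V\Pi(\cdot)U^*$ by (W). After compression $\Pi$ is nondegenerate, so it may be taken to be $\mathrm{id}\otimes\pi$ for a unital representation $\pi$ of $\cA$ on a space $\cX$. Let $H_0(Z)$ and $G_0(Z)$ be $w(Z)$ times the diagonal $(Z,Z)$ blocks of $V$ and $U$. They have norm at most $w(Z)$, and
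\[
K(Z,W)(P)=H_0(Z)\pi(P)G_0(W)^*.
\]

Let $p$ be the projection of $\cX$ onto the closed span of all vectors $\pi(a)(G_0(W)_{kl})^*y$. Put $H(Z)=H_0(Z)(I\otimes p)$. For fixed $n$, the ranges of the operators $\pi(P)G_0(W)^*$, with $W\in\Omega$ and $P\in\cA^{n\times n_W}$, span a dense subspace of $(p\cX)^n$. In particular, replacing $H_0$ by $H$ preserves the factorization. If $\alpha Z=\widetilde Z\alpha$, then
\[
\big(\alpha H(Z)-H(\widetilde Z)\alpha\big)\pi(P)G_0(W)^*
=\alpha K(Z,W)(P)-K(\widetilde Z,W)(\alpha P)=0.
\]
So $\alpha H(Z)-H(\widetilde Z)\alpha$ vanishes on $(p\cX)^{n_Z}$. It vanishes on the orthogonal complement by construction. Thus $H$ is an nc function.

Now let $p'$ project onto the closed span of the vectors $\pi(a)(H(Z)_{ij})^*y$, and put $G(W)=G_0(W)(I\otimes p')$. The same argument applied to adjoints shows that $G$ is an nc function and $K=H\pi(\cdot)G^*$. Neither compression increases norms.

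(2)$\Leftrightarrow$(3). If $K=H\pi(\cdot)G^*$ is Hermitian, then also $K=G\pi(\cdot)H^*$. Set
\[
K_\pm=\tfrac14(H\pm G)\pi(\cdot)(H\pm G)^*.
\]
Their difference is $K$ and their sum is $\frac12(H\pi(\cdot)H^*+G\pi(\cdot)G^*)$, which gives (3). Conversely, from Kolmogorov decompositions of $K_\pm$ take $\pi=\pi_+\oplus\pi_-$, $H=[H_+\ \ H_-]$ and $G=[H_+\ \ {-H_-}]$.
\end{proof}

For a cp kernel $L$ one has $\|L\|_{\Omega,\Omega}=\sup_Z\|L(Z,Z)(I)\|$. Constant weights therefore give, for Hermitian $K$ with $\|K\|_{\Omega,\Omega}<\infty$,
\[
\min\{\|K_++K_-\|_{\Omega,\Omega}:K=K_+-K_-,\ K_\pm\text{ cp}\}=\|K\|_{\Omega,\Omega}.
\]

\begin{corollary}\label{C:Jordan}
The following are equivalent.
\begin{enumerate}
\item $K$ is decomposable.
\item $\|K_w\|_{\Omega,\Omega}\le1$ for some weight $w$.
\item $\Omega=\bigcup_{j\ge1}A_j$ with $\|K\|_{A_j,A_k}<\infty$ for all $j,k$.
\end{enumerate}
Given (3), $K$ is a linear combination of four cp nc kernels whose Kolmogorov factors are bounded on each $A_j$.
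\end{corollary}

\begin{proof}
If $K$ is decomposable, a direct sum of Kolmogorov decompositions gives $K=H\pi(\cdot)G^*$. Then (3) holds with $A_j=\{Z:\|H(Z)\|,\|G(Z)\|\le j\}$.

Given (3), put $M_j=1+\max_{k,l\le j}\|K\|_{A_k,A_l}$. Let $w(Z)=2^jM_j$ for the least $j$ with $Z\in A_j$. Splitting each block map into rectangles according to this index gives
\[
\|K_w\|_{\Omega,\Omega}\le\sum_{j,k}\frac{\|K\|_{A_j,A_k}}{2^{j+k}M_jM_k}\le1,
\]
and $w\le2^jM_j$ on $A_j$.

Given (2), apply Theorem \ref{T:Jordan} and polarize:
\[
K=\tfrac14\sum_{k=0}^3i^k(H+i^kG)\pi(\cdot)(H+i^kG)^*.\qedhere
\]
\end{proof}

Call $\Omega_0\subset\Omega$ a \textbf{set of uniqueness} if every scalar nc function on $\Omega$ that vanishes on $\Omega_0$ is zero. Finite sets count as countable.

\begin{theorem}\label{T:sets}
For $\Omega\subset\cV_\nc$ the following are equivalent.
\begin{enumerate}
\item For all $\cA$ and $\cY$, every nc kernel on $\Omega$ with cb values is decomposable.
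\item Every Hermitian nc kernel on $\Omega$ from $\bbC$ to $\bbC$ is decomposable.
\item $\Omega$ contains a countable set of uniqueness.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) says that $\Lambda$ in Lemma \ref{L:basis} is countable. Indeed, each $b_r$ is nonzero somewhere on a set of uniqueness, and each point accounts for finitely many $r$. Conversely, the points supplying the basis $(c_r)$ form a set of uniqueness.

(3)$\Rightarrow$(1). Take $\Lambda\subset\mathbb N$. Let $A_j$ consist of the $Z$ with $b_r(Z)=0$ for $r>j$ and $\|b_r(Z)\|\le j$ for $r\le j$. These sets cover $\Omega$. By \eqref{coord},
\[
\|K\|_{A_j,A_k}\le jk\sum_{r\le j,\,s\le k}\|\kappa_{rs}\|_\cb<\infty,
\]
so Corollary \ref{C:Jordan} applies. The implication (1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). Suppose $\Lambda$ is uncountable, and identify a subset of it with the first uncountable ordinal $\omega_1$. We use a standard device from set theory. For $s<\omega_1$ choose an injection $h_s\colon\{r:r<s\}\to\mathbb N$. Define a Hermitian kernel $K$ by $\kappa_{rs}=\kappa_{sr}=h_s(r)$ for $r<s<\omega_1$, with all other coefficients zero.

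If $K$ were decomposable, we would have $K=H\pi(\cdot)G^*$ with $H=\sum b_r\otimes H_r$ and $G=\sum b_r\otimes G_r$. Uniqueness in \eqref{coord} gives $\kappa_{rs}=H_rG_s^*$. There are an integer $M$ and a countably infinite set $R\subset\omega_1$ with $\|H_r\|\le M$ for $r\in R$. Choose $s<\omega_1$ above all of $R$. Then $h_s(r)\le M\|G_s\|$ on $R$, contradicting the injectivity of $h_s$.
\end{proof}

On open sets a mild regularity assumption replaces countability.

\begin{theorem}\label{T:open}
Let $\Omega\subset\bbC^d_\nc$ be an open nc set, and suppose that $Z\mapsto\|K(Z,Z)\|_\cb$ is locally bounded. Then $K$ is a linear combination of four cp nc kernels on $\Omega$ with holomorphic Kolmogorov factors.
\end{theorem}

\begin{proof}
The function $\|K(Z,W)\|_\cb$ is locally bounded, since it is at most $\|K(Z\oplus W,Z\oplus W)\|_\cb$. Apply (H) to the slices of $K$ composed with bounded functionals on the Banach space of cb maps. By Hartogs' theorem and the equivalence of weak and strong holomorphy, $K(Z,W)$ is holomorphic in $(Z,\overline W)$ for the cb norm.

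Cover $\Omega$ by countably many open polydiscs $A_j$ whose closed concentric doubles lie in $\Omega$. Let $z$ and $\zeta$ be affine coordinates identifying $A_j$ and $A_k$ with unit polydiscs. Cauchy's estimates give
\[
K(Z,W)=\sum_{\mu,\nu}z(Z)^\mu\,\overline{\zeta(W)}{}^{\,\nu}K_{\mu\nu}
\quad\text{on }A_j\times A_k,\qquad\sum_{\mu,\nu}\|K_{\mu\nu}\|_\cb<\infty.
\]
A block map of the $(\mu,\nu)$ term is an amplification of $K_{\mu\nu}$ multiplied by diagonal contractions. Hence $\|K\|_{A_j,A_k}<\infty$. Corollary \ref{C:Jordan} yields locally bounded factors, which are holomorphic by (H).
\end{proof}

\section{Problem C: Domination on the positivity domain}\label{S:C}

We obtain certificates from a general theorem on factoring one kernel through another.

\begin{theorem}\label{T:factor}
Let $\cA$ be a vector space with involution and $\cB$ a unital $C^*$-algebra. Let $Q$ and $S$ be Hermitian nc kernels on an arbitrary set $\Omega$, from $\cA$ to $\cB$ and from $\cA$ to $\cL(\cE)$ respectively. Suppose that for each $Z\in\Omega$ there is $U_Z=U_Z^*$ with $u_Z:=Q(Z,Z)(U_Z)\succ0$. Then the following are equivalent.
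\begin{enumerate}
\item $S(Z,W)=\Gamma(Z,W)\circ Q(Z,W)$ for a cp nc kernel $\Gamma$ on $\Omega$ from $\cB$ to $\cL(\cE)$.
\item For $Z\in[\Omega]_\nc$ and $P=P^*$, the inequality $Q(Z,Z)(P)\succeq0$ implies $S(Z,Z)(P)\succeq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2) and fix a finite $F\subset\Omega$. Put
\[
T=\bigoplus_{Z\in F}Z,\quad N=n_T,\quad q=Q(T,T),\quad s=S(T,T),\quad U=\bigoplus_{Z\in F}U_Z.
\]
Then $u:=q(U)=\bigoplus_{Z\in F}u_Z\succ0$.

\emph{Step 1: a cp map.} If $q(P)=0$, then $q$ annihilates the real and imaginary parts of $P$. Applying (2) to these and their negatives gives $s(P)=0$. So $\psi(q(P))=s(P)$ defines a linear map on the selfadjoint space $\operatorname{Ran}q\subset\cB^{N\times N}$.

The $k$-th amplification of $q$ is $Q(T^{\oplus k},T^{\oplus k})$, and likewise for $s$. A positive element of its range has a selfadjoint preimage, so (2) shows that $\psi$ is completely positive. Apply (A) to $X\mapsto\psi(u^{1/2}Xu^{1/2})$ on the operator system $u^{-1/2}(\operatorname{Ran}q)u^{-1/2}$, and undo the conjugation. We obtain a cp map $\Psi$ on $\cB^{N\times N}$ with $\Psi\circ q=s$.

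\emph{Step 2: the intertwining property.} We adapt the computation in \cite[Theorem 2.3]{BMV}, with $u$ in place of the identity. Let $\Psi=V\Pi(\cdot)V^*$ be a Stinespring representation with $\Pi$ unital. For a scalar matrix $\alpha$ commuting with $T$, put $\Delta=\alpha V-V\Pi(\alpha)$. Then
\[
\Delta\Pi(u)\Delta^*=\alpha\Psi(u)\alpha^*-\alpha\Psi(u\alpha^*)-\Psi(\alpha u)\alpha^*+\Psi(\alpha u\alpha^*).
\]
By \eqref{inter} for $q$ and $s$, each of the four terms, without its sign, equals $\alpha s(U)\alpha^*$. So $\Delta\Pi(u)\Delta^*=0$, and $\Delta=0$ because $\Pi(u)\succ0$. Therefore
\[
\Psi(\alpha X\beta^*)=\alpha\Psi(X)\beta^*\quad\text{whenever $\alpha,\beta$ commute with }T.
\]
Taking block projections for $\alpha,\beta$ shows that $\Psi$ acts blockwise, by maps $\Gamma^F(Z,W)$. An intertwiner between two points of $F$, placed in the corresponding block, commutes with $T$. Hence $\Gamma^F$ is a cp nc kernel satisfying (1) on $F$.

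\emph{Step 3: passage to $\Omega$.} Put $c(Z)^2=\|u_Z^{-1}\|\,\|S(Z,Z)(U_Z)\|$. Since $I\preceq\|u_Z^{-1}\|u_Z$, we have $\|\Gamma^F(Z,Z)(I)\|\le c(Z)^2$. By \eqref{Kol}, $\|\Gamma^F(Z,W)\|\le c(Z)c(W)$ for all $F$ containing $Z$ and $W$. Choose an ultrafilter on the directed set of finite subsets of $\Omega$ that contains all tails. Let $\Gamma(Z,W)(X)$ be the weak operator limit of $\Gamma^F(Z,W)(X)$ along it. Linearity, \eqref{inter}, complete positivity and the identity in (1) each involve finitely many points, and they pass to the limit.
\end{proof}

When $\cA$ is an operator system in $\cB$ and $Q$ is the inclusion, this is the extension theorem \cite[Theorem 6.1]{BMV}. Another choice of $Q$ solves Problem C.

\begin{theorem}\label{T:dom}
Let $\fQ,\fS$ be Hermitian nc kernels on $\Omega$, from $\bbC$ to $\cL(\cN)$ and $\cL(\cE)$ respectively, with $\fQ(Z,Z)(I)\succ0$ on $\Omega$. The following are equivalent.
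\begin{enumerate}
\item $\fS$ has a certificate on $\Omega$.
\item $\fS(Z,Z)(I)\succeq0$ for every $Z\in[\Omega]_{\rm sim}$ with $\fQ(Z,Z)(I)\succ0$.
\item If $Z\in[\Omega]_\nc$, $P\succeq0$ and $\fQ(Z,Z)(P)\succeq0$, then $\fS(Z,Z)(P)\succeq0$.
\end{enumerate}
The equivalence of (1) and (3) holds with any unital $C^*$-algebra $\cA$ in place of $\bbC$.
\end{theorem}

\begin{proof}
It is immediate that (1) implies (2) and (3).

(2)$\Rightarrow$(3). For $t>0$ put $\alpha=(P+tI)^{-1/2}$ and $Z_t=\alpha Z\alpha^{-1}$. Then
\[
\fQ(Z_t,Z_t)(I)=\alpha\,\fQ(Z,Z)(P+tI)\,\alpha^*\succ0.
\]
By (2) and the same identity for $\fS$, we get $\fS(Z,Z)(P+tI)\succeq0$. Let $t\to0$.

(3)$\Rightarrow$(1). Apply Theorem \ref{T:factor} with $\cB=\cL(\cN)\oplus\cA$, $S=\fS$, $U_Z=I$ and
\[
Q(Z,W)(P)=\fQ(Z,W)(P)\oplus P.
\]
The restrictions of $\Gamma$ to the two summands of $\cB$ form a certificate.
\end{proof}

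Since $[\Omega]_{\rm sim}\subset[\Omega]_{\rm full}$, this proves \cite[Theorem 5.1]{BMV} without its hypotheses (iii) and (iv). In (2) one cannot shrink the envelope further to $[\Omega]_\nc$: for $\fQ(Z,W)(P)=P$ and scalar points, that would test only the diagonal values of $\fS$.

\section{Problem C$'$: Certificates beyond the positivity domain}\label{S:global}

\subsection{A counterexample and a criterion}

\begin{example}\label{E:no}
On $\Xi=\bbC_\nc$ let $\Phi=\Phi_{Z,W}$ be the map $P\mapsto ZPW^*$, and set
\[
\fQ(Z,W)=(1-\Phi)(4-\Phi)^2,\qquad\fS(Z,W)=2-\Phi.
\]
Then $0\in\PQ$. If $Z\in\PQ$, testing $\fQ(Z,Z)(I)$ on eigenvectors of $Z^*$ shows that the spectrum of $Z$ lies in the open unit disc. Hence
\[
I-ZZ^*=\sum_{k\ge0}(k+1)4^{-k-2}\,Z^k\,\fQ(Z,Z)(I)\,Z^{*k}\succ0.
\]
So $\PQ$ is bounded and $\fS(Z,Z)(I)\succeq I$ on it. At the scalar point $2$, however, $\fQ(2,2)=0$ and $\fS(2,2)(1)=-2$. Thus there is no certificate on $\Xi$.
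\end{example}

In \cite[Remark 6.5]{BMV}, a positive answer for polynomial kernels with bounded $\PQ$ is attributed to Helton and McCullough \cite{HM}. The example shows that this reading is too strong. It does not contradict \cite{HM}, where positivity is required at all operator tuples satisfying the \emph{non-strict} inequality.

The correct condition is that violations of $\fS\succeq0$ be controlled linearly by violations of $\fQ\succeq0$.

\begin{theorem}\label{T:penalty}
Let $\fQ,\fS$ be Hermitian nc kernels on an arbitrary set $\Omega$, and let $L$ be a cp nc kernel on $\Omega$ from $\bbC$ to $\cL(\cE)$. The following are equivalent.
\begin{enumerate}
\item $\fS$ has a certificate on $\Omega$ for which $L-\Gamma_1(\,\cdot\otimes I_\cN)$ is cp.
\item For all $Z\in[\Omega]_\nc$ and all scalar matrices $P,D\succeq0$,
\begin{equation}\label{penalty}
\fQ(Z,Z)(P)+D\otimes I_\cN\succeq0\ \Longrightarrow\ \fS(Z,Z)(P)+L(Z,Z)(D)\succeq0.
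\end{equation}
\end{enumerate}
In particular, a certificate on $\Omega$ exists if and only if (2) holds for some $L$.
\end{theorem}

\begin{proof}
We suppress the points. Given (1),
\[
\fS(P)+L(D)\succeq\Gamma_1(\fQ(P)+D\otimes I)+\Gamma_2(P),
\]
which gives (2). Conversely, use Theorem \ref{T:factor} with $\cA=\bbC^2$, $\cB=\cL(\cN)\oplus\bbC\oplus\bbC$ and
\[
Q(P,D)=(\fQ(P)+D\otimes I)\oplus P\oplus D,\qquad S(P,D)=\fS(P)+L(D).
\]
We may take $U_Z=(I,tI)$ with $t>\|\fQ(Z,Z)(I)\|$. Restricting $\Gamma$ to the three summands gives cp nc kernels with
\[
\fS(P)+L(D)=\Gamma_1(\fQ(P)+D\otimes I)+\Gamma_2(P)+\Gamma_3(D).
\]
Setting $D=0$ gives \eqref{cert}, and setting $P=0$ gives the rest of (1). For the last assertion, note that any certificate satisfies (1) with $L=\Gamma_1(\,\cdot\otimes I)$.
\end{proof}

\subsection{The largest domain for certificates}
Let $\cP$ be the tensor algebra over the algebraic dual of $\cV$. Its elements are the nc polynomials on $\cV_\nc$. Put $J_Z=\{p\in\cP:p(Z)=0\}$, and define the \textbf{hull} of an nc set $\Omega$ by
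\[
\widehat\Omega=\{Z\in\cV_\nc:J_T\subset J_Z\text{ for some }T\in\Omega\}.
\]
This is the set of \textbf{subquotients}, that is, quotients of restrictions, of points of $\Omega$. Indeed, subquotients clearly belong to $\widehat\Omega$. Conversely, if $J_T\subset J_Z$, the $\cP$-module defined by $Z$ is a quotient of a finite direct sum of copies of $\cP/J_T$. The module $\cP/J_T$ in turn embeds in the one defined by $T^{\oplus n_T}$. The hull is both full and co-full.

The next lemma is a version for quotients of a familiar fact about nc functions on full sets; compare \cite[Section 2]{BMV2}.

\begin{lemma}\label{L:poly}
Let $\Omega$ be co-full and let $f\colon\Omega\to\cU_\nc$ be an nc function.
\begin{enumerate}
\item For $T\in\Omega$ there is $p\in\cP\otimes\cU$ with $f(T)=p(T)$. Any such $p$ satisfies $f(Z)=p(Z)$ for all $Z\in\Omega$ with $J_T\subset J_Z$.
\item $f$ extends to an nc function on $\widehat\Omega$.
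\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n=n_T$, and regard $T^{\oplus n}$ as left multiplication by $T$ on $\bbC^{n\times n}$. The subspace $B=\{p(T):p\in\cP\}$ is invariant. So a surjection $\alpha$ with kernel $B$ intertwines $T^{\oplus n}$ with a quotient $T'\in\Omega$. (If $B=\bbC^{n\times n}$, the existence of $p$ is trivial.) Apply the identity $\alpha f(T)^{\oplus n}=f(T')\alpha$ to the vector $I_n\in B$. This gives $f(T)\in B\otimes\cU$, which is the first assertion.

For the second, choose $p'$ with $f(T\oplus Z)=p'(T\oplus Z)$. Then $p-p'\in J_T\otimes\cU$, so $p(Z)=p'(Z)=f(Z)$.

(2) For $Z\in\widehat\Omega$ choose $T\in\Omega$ with $J_T\subset J_Z$ and $p$ as in (1), and put $f(Z)=p(Z)$. Two choices $T_1,T_2$ give the same value, as one sees from a polynomial chosen for $T_1\oplus T_2$. On any two points of $\widehat\Omega$ the extension agrees with a single polynomial, so it respects intertwiners.
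\end{proof}

\begin{theorem}\label{T:hull}
Let $\Xi$ be co-full, for instance $\Xi=\cV_\nc$. Let $\fQ$ be a Hermitian nc kernel on $\Xi$ with $\PQ\neq\emptyset$.
\begin{enumerate}
\item Every Hermitian nc kernel $\fS$ on $\Xi$ with $\fS(Z,Z)(I)\succeq0$ on $\PQ$ has a certificate on $\Xi\cap\HQ$.
\item For each $Y\in\Xi\setminus\HQ$ there is a scalar, decomposable, Hermitian nc kernel $\fS$ on $\Xi$ that vanishes on $\PQ\times\PQ$ and has no certificate on $\{T,Y\}$ for any $T\in\PQ$.
\end{enumerate}
Thus Problem C$'$ has a positive answer for $\fQ$ and all $\fS$ if and only if every point of $\Xi$ is a subquotient of a point of $\PQ$.
\end{theorem}

\begin{proof}
(1) The set $\PQ$ is an nc set. We claim that $\Sigma=[\PQ]_{\rm sim}\subset\Xi$ is co-full. Suppose $T\in\PQ$ and $\alpha T=Z\alpha$ with $\alpha$ surjective. Then $Z\in\Xi$, $\alpha\alpha^*\succ0$, and
\[
\fQ(Z,Z)(\alpha\alpha^*)=\alpha\,\fQ(T,T)(I)\,\alpha^*\succ0.
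\]
Hence $(\alpha\alpha^*)^{-1/2}Z(\alpha\alpha^*)^{1/2}\in\PQ$, which proves the claim.

Theorem \ref{T:dom} gives a certificate on $\PQ$, and hence on $\Sigma$. Write $\Gamma_i=H_i\pi_i(\cdot)H_i^*$, and extend $H_i$ to $\widehat\Sigma=\HQ$ by Lemma \ref{L:poly}. Both sides of \eqref{cert} are now nc kernels on the co-full set $\Xi\cap\HQ$, and they agree on $\PQ\times\PQ$. By Lemma \ref{L:poly}(1) with $p=0$, an nc function on $\Xi\cap\HQ$ that vanishes on $\PQ$ is zero. Apply this to the slices of the difference, first in one variable and then in the other.

(2) Define functionals on $\cP$ by $e^Z_{ij}(p)=p(Z)_{ij}$. For fixed $Z$ they span the finite-dimensional annihilator $J_Z^\perp$. The directed union $C_0=\bigcup_{T\in\PQ}J_T^\perp$ is a subspace of the dual of $\cP$. It does not contain $J_Y^\perp$, since otherwise a single $J_T^\perp$ would, and then $Y\in\HQ$. Choose a linear functional $\lambda$ on the dual of $\cP$ that vanishes on $C_0$ but not on $J_Y^\perp$. Then $f(Z)=[\lambda(e^Z_{ij})]$ is an nc function that vanishes on $\PQ$, and $f(Y)\ne0$. Put
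\[
\fS(Z,W)(P)=f(Z)P+Pf(W)^*.
\]
This kernel is Hermitian, and it is decomposable by polarization.

Suppose that $\Gamma_i=H_i\pi_i(\cdot)H_i^*$ is a certificate on $\{T,Y\}$, where $\fQ(T,T)(I)\succeq\delta I$ and $\delta>0$. Then
\[
0=\fS(T,T)(I)\succeq\delta H_1(T)H_1(T)^*+H_2(T)H_2(T)^*.
\]
So $H_1(T)=0$ and $H_2(T)=0$, which forces $\fS(Y,T)=0$. But $\fS(Y,T)(P)=f(Y)P$ is nonzero for some $P$.
\end{proof}

\subsection{Polynomial certificates}
A \textbf{polynomial kernel} on $\bbC^d_\nc$ is a finite sum
\[
K(Z,W)(P)=\sum_{v,w}Z^vP(W^w)^*\otimes K_{v,w}
\]
over words $v,w$, with bounded operator coefficients. Its \textbf{degree} is the largest $|v|+|w|$ that occurs. The terms of that degree make up its \textbf{leading form} $K_{\rm top}$.

\begin{lemma}\label{L:Liouville}
An operator-valued nc function on $\bbC^d_\nc$ with $\|H(Z)\|\le C(1+\|Z\|)^a$ is an nc polynomial of degree at most $a$. If $a<0$, it is zero.
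\end{lemma}

\begin{proof}
By (H), $H(\lambda Z)=\sum_k\lambda^k\sum_{|v|=k}Z^v\otimes H_v$ is entire in $\lambda$. Cauchy's estimates show that the terms with $k>a$ vanish.
\end{proof}

Theorem \ref{T:penalty} now gives a test for polynomial certificates that involves matrices only.

\begin{corollary}\label{C:poly}
Let $\fQ,\fS$ be Hermitian polynomial kernels and let $k\ge0$ be an integer. There is a certificate on $\bbC^d_\nc$ with polynomial Kolmogorov factors $H_1,H_2$ and $\deg H_1\le k$ if and only if \eqref{penalty} holds, for some $c>0$, with
\[
L(Z,W)(D)=c\sum_{|v|\le k}Z^vD(W^v)^*\otimes I_\cE.
\]
\end{corollary}

\begin{proof}
If $H_1(Z)=\sum_{|v|\le k}Z^v\otimes h_v$, then $L-\Gamma_1(\,\cdot\otimes I)$ is cp as soon as $c\ge\|[h_vh_w^*]_{v,w}\|$. Conversely, Theorem \ref{T:penalty} gives a certificate with $H_1(Z)H_1(Z)^*\preceq L(Z,Z)(I)$. Lemma \ref{L:Liouville} applies to $H_1$ with $a=k$. By \eqref{cert}, $H_2$ then has polynomial growth, and the lemma applies to it as well.
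\end{proof}

For the following class of constraints, positivity on $\PQ$ alone suffices.

\begin{theorem}\label{T:PSS}
Let $\fQ=\fQ^1\oplus\dots\oplus\fQ^r$, where $\fQ^i$ is a Hermitian polynomial kernel of degree $m_i$ with coefficients in $\cL(\cN_i)$. Suppose that some $T\in\bbC^d_\nc$ satisfies
\begin{equation}\label{infinity}
\bigcap_{j=1}^d\ker T_j\ne\{0\}\qquad\text{and}\qquad\fQ^i_{\rm top}(T,T)(I)\succ0\quad(1\le i\le r).
\end{equation}
Then $\HQ=\bbC^d_\nc$. Moreover, a Hermitian polynomial kernel $\fS$ of degree $s$ satisfies $\fS(Z,Z)(I)\succeq0$ on $\PQ$ if and only if
\begin{equation}\label{PSS}
\begin{split}
\fS(Z,W)(P)={}&G_0(Z)(P\otimes I)G_0(W)^*\\
&+\sum_{i=1}^rG_i(Z)\,\pi_i\big(\fQ^i(Z,W)(P)\big)\,G_i(W)^*
\end{split}
\end{equation}
on $\bbC^d_\nc$, for unital $*$-representations $\pi_i$ of $\cL(\cN_i)$ and nc polynomials $G_i$ with
\[
2\deg G_0\le s,\qquad2\deg G_i+m_i\le s\quad(1\le i\le r).
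\]
Here $G_i=0$ if $m_i>s$.
\end{theorem}

\begin{proof}
After a unitary change of basis, $T_je_1=0$ for all $j$. For $Z$ of size $n$ and $t\ge1+\|Z\|$, put
\[
X=t\,T\otimes I_n+E_{11}\otimes Z.
\]
The isometry $\iota\colon x\mapsto e_1\otimes x$ satisfies $X\iota=\iota Z$, so $Z$ is a restriction of $X$. Also $\|t^{-1}X-T\otimes I_n\|=\|Z\|/t\le1$. Expanding the finitely many monomials of $\fQ^i$ gives
\[
\big\|t^{-m_i}\fQ^i(X,X)(I)-\fQ^i_{\rm top}(T\otimes I_n,T\otimes I_n)(I)\big\|\le C\,\frac{1+\|Z\|}{t},
\]
with $C$ independent of $n$, $Z$ and $t$. By \eqref{infinity} there are therefore $M\ge1$ and $\delta\in(0,1)$, independent of $n$ and $Z$, such that the choice $t=M(1+\|Z\|)$ gives
\[
\fQ^i(X,X)(I)\succeq\delta t^{m_i}I\qquad(1\le i\le r).
\]
Thus $X\in\PQ$, and so $\HQ=\bbC^d_\nc$.

Clearly \eqref{PSS} implies positivity on $\PQ$. Conversely, if $\fS$ is positive there, Theorem \ref{T:hull} gives a certificate on $\bbC^d_\nc$. Take Kolmogorov decompositions of $\Gamma_2$ and of the restrictions of $\Gamma_1$ to the corners $\cL(\cN_i)$. This yields \eqref{PSS} with nc functions $G_i$. Put $m_0=0$ and evaluate at the point $X$ above:
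\[
\delta\sum_{i=0}^rt^{m_i}G_i(X)G_i(X)^*\preceq\fS(X,X)(I)\preceq C't^sI.
\]
Since $G_i(X)\iota=\iota G_i(Z)$, it follows that
\[
\|G_i(Z)\|\le\|G_i(X)\|\le C''(1+\|Z\|)^{(s-m_i)/2},
\]
with $C''$ independent of $Z$. Lemma \ref{L:Liouville} completes the proof.
\end{proof}

No term in \eqref{PSS} has degree greater than $\deg\fS$, and some term must reach that degree, so the bounds are optimal. If $\cE$ and the $\cN_i$ are finite-dimensional, each state space can be cut down to the finite-dimensional reducing subspace generated by the ranges of the adjoints of the coefficients of $G_i$. Then $\pi_i$ is a finite multiple of the identity representation, and \eqref{PSS} is a finite weighted sum of Hermitian squares of matrix polynomials.

\begin{example}
Let $d\ge2$, and take
\[
T_1=\begin{bmatrix}0&0\\0&1\end{bmatrix},\qquad
T_2=\begin{bmatrix}0&1\\0&1\end{bmatrix},\qquad T_j=0\quad(j>2).
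\]
These matrices are idempotent and annihilate $e_1$, and $T_1T_1^*+T_2T_2^*\succ0$. Hence \eqref{infinity} holds for any finite family of constraints of the form
\[
\sum_{|v|=k_i}Z^vP(W^v)^*\otimes I_{\cN_i}+(\text{any Hermitian polynomial kernel of degree}<2k_i).
\]
It persists under small perturbations of the leading forms. The simplest case is the nonconvex set $\{Z:\sum_jZ_jZ_j^*\succ I\}$.
\end{example}

\begin{remark}
The Positivstellensatz of Helton and McCullough \cite{HM}, and Pascoe's rational version \cite{Pas}, require an Archimedean hypothesis and strict positivity at operator tuples. Certificates for semidefiniteness at matrices are known on convex domains. See \cite{HKM} for polynomials, \cite[Theorem 3.1]{AHKM} for hereditary polynomials, and \cite{JKM,JKV} for operator coefficients. Vol\v ci\v c \cite{Vol} also treats a family of nonconvex quadratic constraints. Islam, Vol\v ci\v c and Woerdeman \cite{IVW} give a certificate for equality of the positivity domains of certain hereditary quadratics. Theorem \ref{T:PSS} is confined to hereditary polynomials, but it allows nonconvex constraints of any degree.

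Condition \eqref{infinity} is sufficient but not necessary, as the convex case shows. Corollary \ref{C:poly} decides the existence of a polynomial certificate for each individual pair $\fQ,\fS$. We do not have a geometric description of all polynomial $\fQ$ for which every \emph{polynomial} $\fS$ that is positive on $\PQ$ has one.
\end{remark}

\end{document}
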